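\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Ta}{T_{\mathrm{abs}}}

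\begin{document}

\title[Feynman-Kac-It\^o beyond semi-boundedness]{A Feynman-Kac-It\^o formula on graphs beyond semi-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Feynman-Kac-It\^o formula on a weighted graph holds as soon as its right-hand side exists for small times, even if only as an improper expectation along exhaustions by finite sets. This expectation then represents $\e^{-tL}$ for a unique self-adjoint operator $L$, which may be unbounded from below. The result removes the assumption of G\"uneysu, Keller and Schmidt that the non-magnetic form is semi-bounded. It covers every semi-bounded magnetic form, closable or not, and every potential for which the integrand is integrable in a single non-trivial instance. The main tool is a resolvent inequality for Hermitian matrices, proved by deleting vertices at random. An example shows that boundedness of the truncated expectations together with convergence along one exhaustion is not enough. As applications we obtain self-adjoint realizations without semi-boundedness, Kato's inequality, and the exact time of integrability on lattices for potentials that are bounded above.
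\end{abstract}
\maketitle

\section{Introduction}

A Feynman-Kac-It\^o formula identifies the semigroup of a magnetic Schr\"odinger operator with an integral over random paths. Usually one first imposes conditions on the potential which produce a semi-bounded self-adjoint operator and an integrable path functional, and then proves that the two sides agree. In Euclidean space semi-boundedness is known to be dispensable. Simon \cite{Si00} treated potentials whose negative part grows subquadratically, and Broderix, Leschke and M\"uller \cite{BLM} included magnetic fields. There, the growth condition gives both an essentially self-adjoint operator and a bound on the path integral.\medskip

On arbitrary weighted graphs the formula is due to G\"uneysu, Keller and Schmidt \cite[Theorem~4.1]{GKS}. They allow any magnetic potential $\theta$ and assume that the electric potential $v$ lies in the class $\A_0$, which means that the \emph{non-magnetic} form is semi-bounded on the finitely supported functions. There are versions for vector bundles \cite{GMT}, for symmetric Markov processes \cite{Hi} and for the unitary group \cite{GK}. Schmidt \cite{Sch} gave an analytic construction of the operators, assuming semi-boundedness of a dominating non-magnetic form, or else semi-boundedness of the magnetic form together with a finiteness condition on the graph. All of these works concern semi-bounded operators, and, to our knowledge, $\A_0$ has remained the largest class for which the formula is known on general graphs.\medskip

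This class leaves out two natural situations. First, a magnetic field can make the form semi-bounded although the non-magnetic form is not. The path functional may then fail to be integrable at every positive time. Second, the operator may be unbounded from below. Already on $\mathbb{Z}^d$ the class $\A_0$ contains only potentials that are bounded below, so it excludes a constant electric field.\medskip

Our main result, Theorem~\ref{t:main}, needs no assumption beyond the existence of the path integral. We restrict the expectation to the paths which stay in a finite set $U$, and let $U$ exhaust the graph. \emph{If the limit exists for small times, then there is a unique self-adjoint operator $L_{v,\theta}$ for which the Feynman-Kac-It\^o formula holds.} The limit exists for all times whenever the magnetic form is semi-bounded (Theorem~\ref{t:semi}). We show by an example that such a form need not be closable. The limit also exists for small times if the path functional is integrable for one positive time, one starting point and one non-zero function (Theorem~\ref{t:abs}). In that case the formula holds with an ordinary expectation whenever both of its sides are defined.\medskip

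In these two special cases the operator could also be constructed by known methods, namely by monotone convergence of forms \cite{Si78} and by the theory of local semigroups \cite{Fr,KlLa}. In general there is neither monotonicity nor domination (Example~\ref{ex:star}). The difficulty is that mass may escape to infinity in the limit and destroy the semigroup law. Along a single exhaustion this does happen (Example~\ref{ex:twins}). We show that it cannot happen if the limit exists along all exhaustions. The reason is that deleting distant vertices at suitable random times acts on the resolvent like a bounded potential, and such a potential detects the escaping mass. This is the content of Lemma~\ref{l:delete}.\medskip

Section~\ref{s:op} contains the operator theory, and Section~\ref{s:proc} introduces the process and the improper expectation. In Section~\ref{s:fki} we state and prove the formula and discuss its optimality. Applications follow in Section~\ref{s:app}. Two facts about measures on the real line are proved in the appendices.

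\section{Magnetic Schr\"odinger operators}\label{s:op}

In this section we construct the operator $L_{v,\theta}$ as a limit of its restrictions to finite sets. After fixing notation we prove the deletion inequality and derive the convergence theorem from it. At the end we identify the limit for semi-bounded forms.

\subsection{Weighted graphs and quadratic forms}

We use the setting of \cite{GKS}. Let $X$ be a countably infinite set and $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric, zero on the diagonal, and such that
\[
\deg_m(x):=\frac1{m(x)}\sum_{y\in X}b(x,y)<\infty,\qquad x\in X.
\]
The graph with edges $\{b>0\}$ is assumed to be connected. Throughout, $\theta:X\times X\to[-\pi,\pi]$ is an arbitrary antisymmetric function and $v:X\to\R$ is an arbitrary function.

The scalar product of $\ell^2(X,m)$ is linear in the first argument, and $C_c(X)$ is the space of finitely supported functions. We put $\delta_x=1_{\{x\}}/m(x)$ and $e_x=1_{\{x\}}/\sqrt{m(x)}$. Thus $\as{f,\delta_x}=f(x)$, and $(e_x)$ is an orthonormal basis. On the space $\ow F(X)$ of all $f$ with $\sum_yb(x,y)|f(y)|<\infty$ for every $x$, let
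\[
\ow L_{v,\theta}f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)\big(f(x)-\e^{\ii\theta(x,y)}f(y)\big)+v(x)f(x).
\]
The corresponding symmetric form on $C_c(X)$ is
\[
Q^{(c)}_{v,\theta}(f,g)=\sum_{x\in X}\ow L_{v,\theta}f(x)\ov{g(x)}m(x),\qquad Q^{(c)}_{v,\theta}(f):=Q^{(c)}_{v,\theta}(f,f).
\]
Let $\A_\theta$ be the set of all $v$ for which this form is semi-bounded, which always means from below. One has $\A_0\subseteq\A_\theta$ by \cite[Lemma~2.3]{GKS}. The matrix $h(x,y)=Q^{(c)}_{v,\theta}(e_y,e_x)$ is Hermitian, with
\begin{equation}\label{e:matrix}
h(x,x)=\deg_m(x)+v(x),\qquad h(x,y)=-\frac{b(x,y)\e^{\ii\theta(x,y)}}{\sqrt{m(x)m(y)}}\quad(x\ne y).
\end{equation}

\begin{remark}\label{r:matrix}
Every Hermitian matrix $h$ on $X=\{x_1,x_2,\dots\}$ whose off-diagonal support is a connected graph arises in this way. Indeed, take $\sqrt{m(x_k)}=2^{-k}(1+\max_{j\le k}|h(x_j,x_k)|)^{-1}$ and solve \eqref{e:matrix} for $b$, $\theta$ and $v$. We will therefore specify examples by their matrices. Replacing $\theta$ by $0$ replaces each off-diagonal entry $h(x,y)$ by $-|h(x,y)|$.
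\end{remark}

\subsection{Restrictions to finite sets}

The letters $K,U,W$ always denote finite subsets of $X$, and $\lim_U$ is the limit along the net of all finite subsets, ordered by inclusion. An \emph{exhausting sequence} is an increasing sequence of finite sets with union $X$. A net of this kind with values in a metric space converges if and only if it converges along every exhausting sequence, since any two such sequences have subsequences which can be interlaced.

Let $L^{(U)}=L^{(U)}_{v,\theta}$ be the operator on $\ell^2(U,m)$ with matrix $h|_{U\times U}$. A function $\ph(L^{(U)})$ of this operator is regarded as an operator on $\ell^2(X,m)$ which vanishes on the orthogonal complement of $\ell^2(U,m)$. With this convention let $R_U(z)=(L^{(U)}-z)^{-1}$. If $f$ is supported in $U$ and $\ow L_{v,\theta}f\in\ell^2(X,m)$, then
\begin{equation}\label{e:core}
R_U(z)(\ow L_{v,\theta}-z)f=f,\qquad z\notin\R.
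\end{equation}
For $f$ supported in $U$ let $\mu_f^U$ be the spectral measure of $L^{(U)}$ and $f$. Its mass $\|f\|^2$ and its first moment $Q^{(c)}_{v,\theta}(f)$ do not depend on $U$.

\begin{definition}\label{d:T}
Let $T(v,\theta)\in[0,\infty]$ be the supremum of all $T\ge0$ such that the limit $\lim_U\as{\e^{-tL^{(U)}}f,g}$ exists in $\mathbb C$ for all $f,g\in C_c(X)$ and $0<t<T$.
\end{definition}

\subsection{Deleting vertices}

The following lemma is the key to the paper. It is essential that its constant depends neither on the matrix nor on the size of $W$.

\begin{lemma}[Deletion inequality]\label{l:delete}
Let $K\subseteq W$, $\eta=\operatorname{Im}z>0$ and $\|f\|,\|g\|\le1$. Suppose that
\[
|\as{R_U(z)f,g}-\as{R_W(z)f,g}|\le\eps\qquad\text{whenever }K\subseteq U\subseteq W.
\]
Then
\[
\sum_{y\in W\setminus K}|R_W(z)f(y)|\,|R_W(z)^*g(y)|\,m(y)\le17\,\eta^{-3/2}\eps^{1/2}.
\]
\end{lemma}

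\begin{proof}
This is a statement about a finite Hermitian matrix $h$. Passing to coordinates in the basis $(e_x)$ and replacing $h$ by $(h-\operatorname{Re}z)/\eta$, we may assume $m\equiv1$ and $z=\ii$. Write
\[
R_U=R_U(\ii),\qquad R_U(x,y)=\as{R_Ue_y,e_x},\qquad u_U=R_Uf,\qquad u'_U=R_U^*g.
\]
When $U$ is fixed we drop it from the notation and put $r_w=R_U(w,w)$ for $w\in U$.\medskip

\emph{Step 1. Two standard identities.} We have $\|R\|\le1$ and $R-R^*=2\ii R^*R=2\ii RR^*$. Hence
\begin{equation}\label{e:ward}
0<\|Re_w\|^2=\|R^*e_w\|^2=\operatorname{Im}r_w\le|r_w|,\qquad w\in U.
\end{equation}
The function $u-u(w)Re_w/r_w$ is supported in $U\setminus\{w\}$, and on this set its image under $L^{(U)}-\ii$ equals $f$. As $f$ is arbitrary, this gives the Schur complement formula
\begin{equation}\label{e:schur}
R_{U\setminus\{w\}}(x,y)=R(x,y)-\frac{R(x,w)R(w,y)}{r_w}.
\end{equation}
In particular, $u_{U\setminus\{w\}}=u-\alpha_w$ and $u'_{U\setminus\{w\}}=u'-\beta_w$, where
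\[
\alpha_w=\frac{u(w)}{r_w}Re_w,\qquad\beta_w=\frac{u'(w)}{\ov{r_w}}R^*e_w.
\]

\emph{Step 2. Random deletion.} Fix $A\subseteq W\setminus K$. Consider the Markov chain on the finite state space $\{U\mid K\subseteq U\subseteq W\}$ which deletes each $w\in A\cap U$ at rate $|R_U(w,w)|$. Its generator is
\[
\G\Psi(U)=\sum_{w\in A\cap U}|R_U(w,w)|\big(\Psi(U\setminus\{w\})-\Psi(U)\big).
\]
Let $F(U)=\as{R_Uf,g}$. Define $\sigma_U(y)=|R_U(y,y)|/R_U(y,y)$ for $y\in A\cap U$ and $\sigma_U(y)=0$ otherwise. By Step~1, $F(U\setminus\{w\})-F(U)=-u(w)\ov{u'(w)}/r_w$, so that
\begin{equation}\label{e:GF}
\G F(U)=-\as{\sigma_Uu_U,u'_U}.
\end{equation}

\emph{Step 3. One has $|\G^2F(U)|\le9$ for all $U$.} Fix $U$ and put $d_w=\sigma_{U\setminus\{w\}}-\sigma_U$. In this step all sums over $w$ run through $A\cap U$. Since $\sum_w|r_w|\alpha_w=R(\sigma u)$ and $\sum_w|r_w|\beta_w=R^*(\ov\sigma u')$, we have
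\begin{equation}\label{e:b1}
\Big\|\sum_w|r_w|\alpha_w\Big\|\le1,\qquad\Big\|\sum_w|r_w|\beta_w\Big\|\le1.
\end{equation}
By \eqref{e:ward},
\begin{equation}\label{e:b2}
\sum_w|r_w|\|\alpha_w\|^2\le\|u\|^2\le1,\qquad\sum_w|r_w|\|\beta_w\|^2\le\|u'\|^2\le1.
\end{equation}
The function $d_w$ vanishes outside $A\cap U$. For $y\in A\cap U$ we claim
\[
|d_w(y)|\le\frac{2|R(y,w)||R(w,y)|}{|r_w||r_y|}.
\]
For $y=w$ this reads $1\le2$. For $y\ne w$ it follows from \eqref{e:schur} and the inequality $\big|a/|a|-a'/|a'|\big|\le2|a-a'|/|a|$ for non-zero complex numbers. Moreover, \eqref{e:ward} gives $\sum_w|R(y,w)||R(w,y)|\le\|R^*e_y\|\|Re_y\|\le|r_y|$. Since also $|d_w|\le2$, we obtain for all $y\in X$
\begin{equation}\label{e:b3}
\sum_w|r_w||d_w(y)|\le2,\qquad\sum_w|r_w||d_w(y)|^2\le4.
\end{equation}
Now \eqref{e:GF} shows that $-\G^2F(U)$ is the sum over $w$, with weights $|r_w|$, of
\begin{align*}
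\as{(\sigma+d_w)(u-\alpha_w),u'-\beta_w}-\as{\sigma u,u'}
={}&\as{d_wu,u'}-\as{\sigma\alpha_w,u'}-\as{\sigma u,\beta_w}\\
&-\as{d_w\alpha_w,u'}-\as{d_wu,\beta_w}+\as{(\sigma+d_w)\alpha_w,\beta_w}.
\end{align*}
We bound the moduli of the six weighted sums. The first is at most $2$ by \eqref{e:b3}. The second and third are at most $1$ each by \eqref{e:b1}. The fourth and fifth are at most $2$ each by the Cauchy-Schwarz inequality, \eqref{e:b2} and \eqref{e:b3}. The last is at most $1$ by \eqref{e:b2} and $|\sigma+d_w|\le1$. The total is $9$.\medskip

\emph{Step 4. Conclusion.} We argue as in the proof of the Kallman-Rota inequality \cite{KR}. The matrices $\e^{s\G}$, $s\ge0$, are stochastic, so $|\e^{s\G}F(W)-F(W)|\le\eps$ by assumption. Taylor's formula
\[
\e^{s\G}F=F+s\G F+\int_0^s(s-s')\e^{s'\G}\G^2F\dd s'
\]
and Step~3 give $s|\G F(W)|\le\eps+9s^2/2$ for all $s>0$. Hence $|\G F(W)|\le\sqrt{18\eps}$. By \eqref{e:GF} this means
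\[
\Big|\sum_{y\in A}c_y\Big|\le\sqrt{18\eps},\qquad\text{where }c_y=\frac{|R_W(y,y)|}{R_W(y,y)}u_W(y)\ov{u'_W(y)}.
\]
The numbers $c_y$ do not depend on $A$. Taking for $A$ the four subsets of $W\setminus K$ on which $\pm\operatorname{Re}c_y>0$ or $\pm\operatorname{Im}c_y>0$, we get $\sum_{y\in W\setminus K}|c_y|\le4\sqrt{18\eps}\le17\sqrt\eps$.
\end{proof}

\subsection{Semigroup convergence}

We now show that convergence of the matrix entries forces convergence to a self-adjoint operator. Let $C_b(\R)$ be the space of bounded continuous functions on $\R$.

\begin{thm}\label{t:conv}
Suppose $T:=T(v,\theta)>0$. Then there is a self-adjoint operator $L_{v,\theta}$ in $\ell^2(X,m)$ with the following properties.
\begin{itemize}
\item[(a)] $\ph(L^{(U)})\to\ph(L_{v,\theta})$ strongly for every $\ph\in C_b(\R)$.
\item[(b)] If $f\in C_c(X)$ and $0\le2t<T$, then $f\in D(\e^{-tL_{v,\theta}})$ and $\e^{-tL^{(U)}}f\to\e^{-tL_{v,\theta}}f$ in norm.
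\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1. Weak limits.} Let $f\in C_c(X)$. We apply Lemma~\ref{l:laplace} along exhausting sequences and find that $\mu_f^U$ converges weakly to a measure $\mu_f$ with
\begin{equation}\label{e:lap}
\int\e^{-t\lm}\dd\mu_f(\lm)=\lim_U\as{\e^{-tL^{(U)}}f,f}<\infty,\qquad0\le t<T.
\end{equation}
By polarization and density, $\ph(L^{(U)})$ converges in the weak operator topology to an operator $\Phi(\ph)$ for each $\ph\in C_b(\R)$. The map $\Phi$ is linear, with $\|\Phi(\ph)\|\le\|\ph\|_\infty$, $\Phi(\ov\ph)=\Phi(\ph)^*$ and $\Phi(1)=I$. For $f\in C_c(X)$ we have $\as{\Phi(\ph)f,f}=\int\ph\dd\mu_f$ and
\begin{equation}\label{e:ks}
\|\Phi(\ph)f\|^2\le\lim_U\|\ph(L^{(U)})f\|^2=\int|\ph|^2\dd\mu_f.
\end{equation}
Our goal is equality in \eqref{e:ks}.\medskip

\emph{Step 2. Powers of the resolvent.} For $\eta=\operatorname{Im}z>0$ let $\rho_z(\lm)=(\lm-z)^{-1}$ and $R(z)=\Phi(\rho_z)$. Let $f,g$ be unit vectors and $\eps>0$. Choose $K$ so large that
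\[
|\as{(R_U(z)-R_W(z))f,g}|\le\eps\quad\text{for all }U,W\supseteq K,\qquad\sum_{y\notin K}|R(z)f(y)||R(z)^*g(y)|m(y)\le\eps.
\]
For $W\supseteq K$ consider
\[
\as{R_W(z)^2f,g}=\sum_{y\in W}R_W(z)f(y)\ov{R_W(z)^*g(y)}m(y).
\]
The finitely many terms with $y\in K$ converge to the corresponding terms for $R(z)$. By Lemma~\ref{l:delete} the other terms contribute at most $17\eta^{-3/2}\eps^{1/2}$. Therefore
\[
|\as{\Phi(\rho_z^2)f,g}-\as{R(z)^2f,g}|\le\eps+17\eta^{-3/2}\eps^{1/2},
\]
and we conclude $\Phi(\rho_z^2)=R(z)^2$. The map $z\mapsto\rho_z^n\in C_b(\R)$ is holomorphic with derivative $n\rho_z^{n+1}$. Thus $R'(z)=R(z)^2$, and repeated differentiation gives $\Phi(\rho_z^n)=R(z)^n$ for all $n\ge1$. So $\Phi$ is multiplicative on the algebra $\mathcal R$ spanned by $\rho_\ii,\rho_\ii^2,\dots$\medskip

\emph{Step 3. Strong convergence.} Let $f\in C_c(X)$. For $p,q\in\mathcal R$, Step~2 yields
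\[
\as{\Phi(p)f,\Phi(\ov q)f}=\as{\Phi(q)\Phi(p)f,f}=\int pq\dd\mu_f.
\]
By \eqref{e:lap} and Lemma~\ref{l:dense}, $\mathcal R$ is dense in $L^2(\mu_f)$. Given $\ph\in C_b(\R)$, we let $p\to\ph$ and $q\to\ov\ph$ in $L^2(\mu_f)$. By \eqref{e:ks} both $\Phi(p)f$ and $\Phi(\ov q)f$ tend to $\Phi(\ph)f$, so equality holds in \eqref{e:ks}. Weak convergence and convergence of the norms give $\ph(L^{(U)})f\to\Phi(\ph)f$ in norm. By density, $\ph(L^{(U)})\to\Phi(\ph)$ strongly.\medskip

\emph{Step 4. The operator.} It follows that $\Phi$ is multiplicative on all of $C_b(\R)$. Hence the operators $V(s)=\Phi(\e^{-\ii s\,\cdot})$, $s\in\R$, form a unitary group. For $f\in C_c(X)$ the function $\as{V(s)f,f}=\int\e^{-\ii s\lm}\dd\mu_f$ is continuous, so the group is strongly continuous. By Stone's theorem $V(s)=\e^{-\ii sL_{v,\theta}}$ for a self-adjoint operator $L_{v,\theta}$. Its spectral measure for $f\in C_c(X)$ is $\mu_f$. Hence $\Phi(\ph)=\ph(L_{v,\theta})$, which proves (a).

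Let $f\in C_c(X)$ and $2t<T$. By \eqref{e:lap}, $f\in D(\e^{-tL_{v,\theta}})$ and $\|\e^{-tL^{(U)}}f\|\to\|\e^{-tL_{v,\theta}}f\|$. By polarization in \eqref{e:lap}, the scalar products with all $g\in C_c(X)$ converge as well. This proves (b).
\end{proof}

The theorem leads to an analytic description of $T(v,\theta)$.

\begin{coro}\label{c:char}
Let $T\in(0,\infty]$. Then $T(v,\theta)\ge T$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] There is a self-adjoint operator $H$ with $R_U(z)\to(H-z)^{-1}$ strongly for all $z\notin\R$.
\item[(ii)] $\limsup_U\as{\e^{-tL^{(U)}}e_x,e_x}<\infty$ for all $x\in X$ and $0<t<T$.
\end{itemize}
\end{coro}

\begin{proof}
Necessity follows from Theorem~\ref{t:conv}. Conversely, let $f\in C_c(X)$. By (i) the Stieltjes transforms of the $\mu_f^U$ converge to that of the spectral measure of $H$ and $f$, so the measures converge weakly. By (ii) and the triangle inequality, $\limsup_U\|\e^{-tL^{(U)}/2}f\|<\infty$ for $t<T$. Now Lemma~\ref{l:laplace}~(a) and polarization give the claim.
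\end{proof}

\subsection{Semi-boundedness and closability}

The next proposition shows that our notation agrees with that of \cite{GKS}, where $L_{v,\theta}$ is the operator of the closure of $Q^{(c)}_{v,\theta}$. The convergence in it is an instance of Simon's monotone convergence theorem \cite{Si78}. We include a short proof in the spirit of \cite{AE}.

\begin{prop}\label{p:semi}
One has $v\in\A_\theta$ if and only if $T(v,\theta)>0$ and $L_{v,\theta}$ is semi-bounded. In this case $T(v,\theta)=\infty$, and the form of $L_{v,\theta}$ is the largest closed semi-bounded form which is at most $Q^{(c)}_{v,\theta}$ on $C_c(X)$. If $Q^{(c)}_{v,\theta}$ is closable, this form is its closure.
\end{prop}

\begin{proof}
Write $Q=Q^{(c)}_{v,\theta}$ and let $v\in\A_\theta$. After adding a constant to $v$ we have $Q(f)\ge\|f\|^2$. Let $\mathcal V$ be the completion of $C_c(X)$ with respect to $Q$, and let $j:\mathcal V\to\ell^2(X,m)$ be the contraction which extends the inclusion. Let $P_U$ be the orthogonal projection in $\mathcal V$ onto the functions supported in $U$. For every such function $g$ and every $f\in\ell^2(X,m)$ we have $Q(P_Uj^*f,g)=\as{f,g}$. Hence $R_U(0)=jP_Uj^*$, which converges strongly to $B=jj^*$.

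As $j$ has dense range, $B$ is injective. The function $s\mapsto\e^{-t/s}$, extended by $0$ at $s=0$, is continuous on $[0,1]$. Therefore $\e^{-tL^{(U)}}\to\e^{-tB^{-1}}$ strongly for all $t>0$. So $T(v,\theta)=\infty$ and $L_{v,\theta}=B^{-1}\ge1$.

By the polar decomposition of $j$, the form $Q'$ of $B^{-1}$ has domain $j(\mathcal V)$ and is given by $Q'(f)=\min\{\|u\|_{\mathcal V}^2\mid ju=f\}$. In particular $Q'\le Q$ on $C_c(X)$. Any other closed semi-bounded form $Q''$ with this property satisfies $Q''(ju)\le\|u\|^2_{\mathcal V}$ by lower semi-continuity, so $Q''\le Q'$. If $Q$ is closable, then $j$ is injective and $Q'$ is the closure of $Q$.

Conversely, suppose $T(v,\theta)>0$ and $L_{v,\theta}\ge-C$ with $C\ge0$. Write $\lm_-=\max\{-\lm,0\}$. For $f\in C_c(X)$, Lemma~\ref{l:laplace}~(a) gives
\[
Q(f)\ge-\lim_U\int\lm_-\dd\mu^U_f=-\int\lm_-\dd\mu_f\ge-C\|f\|^2.\qedhere
\]
\end{proof}

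For $v\in\A_0$ the form is closable \cite[Theorem~2.9]{GKS}. This does not extend to $\A_\theta$, because the familiar non-closable form of rank one is a magnetic form.

\begin{example}\label{ex:rankone}
Let $X=\{1,2,\dots\}$ and $h(x,y)=1$ for all $x,y$. Then $Q^{(c)}_{v,\theta}(f)=|\sum_x\as{f,e_x}|^2$, so $v\in\A_\theta$. The functions $f_n=(e_1+\dots+e_n)/n$ tend to $0$, while $Q^{(c)}_{v,\theta}(f_n-f_k)=0$ and $Q^{(c)}_{v,\theta}(f_n)=1$. So the form is not closable. For $x,y\in U$ we have
\[
\as{\e^{-tL^{(U)}}e_y,e_x}=\as{e_y,e_x}+\frac{\e^{-t|U|}-1}{|U|},
\]
whence $L_{v,\theta}=0$. The formal operator has no self-adjoint restriction at all. Indeed, all coordinates of $\ow L_{v,\theta}f$ are equal, so $\ow L_{v,\theta}f\in\ell^2(X,m)$ forces $\ow L_{v,\theta}f=0$. A self-adjoint restriction would thus be the zero operator on all of $\ell^2(X,m)$, but $\ow L_{v,\theta}e_1\neq0$.
\end{example}

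\section{Stochastic processes and improper expectations}\label{s:proc}

Let $\XX$ be the minimal right-continuous Markov chain on $X$ which jumps from $x$ to $y$ at rate $b(x,y)/m(x)$, and let $\E_x$ be the expectation for the chain started at $x$. Its jump times are $0=\tau_0<\tau_1<\dots$, and its lifetime is $\tau=\sup_n\tau_n$. On $\{t<\tau\}$ the action of \cite{GKS} is
\[
\Sc_t(v,\theta|\XX)=\ii\sum_{n\ge1,\ \tau_n\le t}\theta(\XX_{\tau_{n-1}},\XX_{\tau_n})-\int_0^tv(\XX_s)\dd s.
\]
Let $\tau_U$ be the minimum of $\tau$ and the first exit time from $U$. On $\{t<\tau\}$ the path visits only finitely many vertices up to time $t$. So the events $\{t<\tau_U\}$ increase with $U$ to $\{t<\tau\}$. We rely on the following result for finite sets.

\begin{thm}[{\cite[Theorem~4.3]{GKS}}]\label{t:finite}
For arbitrary $v$ and $\theta$, finite $U$, $f\in\ell^2(X,m)$, $x\in U$ and $t\ge0$,
\[
\e^{-tL^{(U)}_{v,\theta}}f(x)=\E_x\big[1_{\{t<\tau_U\}}\e^{\Sc_t(v,\theta|\XX)}f(\XX_t)\big].
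\]
\end{thm}

\begin{definition}
Let $Z$ be a random variable on $\{t<\tau\}$ which is integrable over each $\{t<\tau_U\}$. Its \emph{improper expectation} is
\[
\E^*_x\big[1_{\{t<\tau\}}Z\big]:=\lim_U\E_x\big[1_{\{t<\tau_U\}}Z\big],
\]
provided that the limit exists in $\mathbb C$.
\end{definition}

If $Z$ is integrable, this is the usual expectation by dominated convergence. By Theorem~\ref{t:finite}, $T(v,\theta)$ is precisely the time up to which $\E^*_x[1_{\{t<\tau\}}\e^{\Sc_t(v,\theta|\XX)}f(\XX_t)]$ exists for all $f\in C_c(X)$ and $x\in X$. To discuss integrability, we put
\[
p_t(x,y)=\E_x\big[1_{\{t<\tau\}}\e^{\Sc_t(v,0|\XX)}\delta_y(\XX_t)\big]\in[0,\infty]
\]
and, with $\sup\emptyset=0$,
\[
\Ta(v)=\sup\{t>0\mid p_t(x,y)<\infty\text{ for some }x,y\in X\}.
\]
Since $|\e^{\Sc_t(v,\theta|\XX)}|=\e^{\Sc_t(v,0|\XX)}$, the variable $1_{\{t<\tau\}}\e^{\Sc_t(v,\theta|\XX)}f(\XX_t)$ is integrable for the chain started at $x$ if and only if $\sum_yp_t(x,y)|f(y)|m(y)<\infty$.

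\begin{lemma}\label{l:abs}
If $t<\Ta(v)$, then $p_t$ is finite everywhere. If $2t<\Ta(v)$, then $p_t(x,\cdot)\in\ell^2(X,m)$ for all $x$. Moreover, $T(v,\theta)\ge T(v,0)=\Ta(v)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:finite}, $p_t(x,y)$ is the increasing limit of $\as{\e^{-tL^{(U)}_{v,0}}\delta_y,\delta_x}$. Hence $p_t$ is symmetric and $p_{s+t}(x,y)=\sum_wp_s(x,w)p_t(w,y)m(w)$. By connectedness, $p_s>0$ for $s>0$. Given $t<\Ta(v)$, choose $s>0$ and $x',y'$ with $p_{t+2s}(x',y')<\infty$. Then
\[
p_s(x',x)m(x)\,p_t(x,y)\,m(y)p_s(y,y')\le p_{t+2s}(x',y')
\]
proves the first claim. The second follows from $\|p_t(x,\cdot)\|^2=p_{2t}(x,x)$. The third follows from dominated and monotone convergence.
\end{proof}

\section{The Feynman-Kac-It\^o formula}\label{s:fki}

\subsection{Statement}

Since our semigroups may consist of unbounded operators, we fix the meaning of their pointwise values. For a self-adjoint operator $H$ with spectral resolution $E_H$ we write
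\[
\e^{-tH}f(x):=\int\e^{-t\lm}\dd\as{E_H(\lm)f,\delta_x}
\]
whenever the integral converges absolutely. For $f\in D(\e^{-tH})$ this is the usual value. It equals $\as{f,\e^{-tH}\delta_x}$ if $\delta_x\in D(\e^{-tH})$, and it equals $\as{\e^{-tH/2}f,\e^{-tH/2}\delta_x}$ if $f,\delta_x\in D(\e^{-tH/2})$. We can now state our main result.

\begin{thm}[Feynman-Kac-It\^o formula]\label{t:main}
Let $v$ and $\theta$ be such that the right-hand side of \eqref{fki} below exists for all $f\in C_c(X)$, all $x\in X$ and all sufficiently small $t>0$, that is, $T:=T(v,\theta)>0$. Then there is a unique self-adjoint operator $L_{v,\theta}$ in $\ell^2(X,m)$ such that
\begin{equation}\label{fki}\tag{FKI}
\e^{-tL_{v,\theta}}f(x)=\E^*_x\big[1_{\{t<\tau\}}\e^{\Sc_t(v,\theta|\XX)}f(\XX_t)\big]
\end{equation}
for all $f\in C_c(X)$, $x\in X$ and $0\le t<T$. It is the operator of Theorem~\ref{t:conv}. If $2t<T$, then both sides of \eqref{fki} exist and agree for all $f\in\ell^2(X,m)$.
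\end{thm}

In two large classes the existence of the right-hand side is automatic and more can be said.

\begin{thm}[Semi-bounded forms]\label{t:semi}
Let $v\in\A_\theta$. Then \eqref{fki} holds for all $f\in\ell^2(X,m)$, $x\in X$ and $t\ge0$. The operator $L_{v,\theta}$ is associated with the largest closed form below $Q^{(c)}_{v,\theta}$, which is the closure if $Q^{(c)}_{v,\theta}$ is closable.
\end{thm}

\begin{thm}[Integrable functionals]\label{t:abs}
Suppose the integrand in \eqref{fki} is integrable for some $t>0$, some $x\in X$ and some $f\neq0$, that is, $\Ta(v)>0$. Then $T(v,\theta)\ge\Ta(v)$, and the following statements hold.
\begin{itemize}
\item[(a)] Formula \eqref{fki} holds with the ordinary expectation for $f\in C_c(X)$ and $t<\Ta(v)$, and for $f\in\ell^2(X,m)$ and $2t<\Ta(v)$.
\item[(b)] It holds with the ordinary expectation for all $t\ge0$, $x\in X$ and $f\in D(\e^{-tL_{v,\theta}})$ for which the integrand is integrable.
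\item[(c)] $L_{v,\theta}$ is a restriction of $\ow L_{v,\theta}$.
\end{itemize}
\end{thm}

\begin{remark}
(a) For $v\in\A_0$ we have $\Ta(v)=T(v,0)=\infty$ by Proposition~\ref{p:semi}. As the form is closable in this case, we recover \cite[Theorem~4.1]{GKS}.

(b) The hypothesis of Theorem~\ref{t:main} concerns an interval of times. Without integrability we make no claim about the endpoint $t=T(v,\theta)$, or about later times at which the improper expectation might happen to exist.
\end{remark}

\subsection{Proof for improper expectations}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=L_{v,\theta}$ be the operator of Theorem~\ref{t:conv}. For $f\in C_c(X)$, $t<T$ and $U\ni x$, Theorem~\ref{t:finite} and Theorem~\ref{t:conv}~(b) give
\[
\E_x\big[1_{\{t<\tau_U\}}\e^{\Sc_t(v,\theta|\XX)}f(\XX_t)\big]=\as{\e^{-\frac t2L^{(U)}}f,\e^{-\frac t2L^{(U)}}\delta_x}\longrightarrow\as{\e^{-\frac t2L}f,\e^{-\frac t2L}\delta_x}.
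\]
For $f\in\ell^2(X,m)$ and $2t<T$ the same expectation equals $\as{f,\e^{-tL^{(U)}}\delta_x}$, which tends to $\as{f,\e^{-tL}\delta_x}$. In both cases the limit is $\e^{-tL}f(x)$.

Suppose \eqref{fki} also holds with a self-adjoint operator $H$. For $f\in C_c(X)$ the spectral measures of $H$ and $L$ then have the same finite Laplace transform on $(0,T)$. They coincide by Lemma~\ref{l:laplace}~(c). As $C_c(X)$ is dense, $H=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semi}]
Combine Theorem~\ref{t:main} with Proposition~\ref{p:semi}.
\end{proof}

\subsection{Proof for integrable functionals}

\begin{proof}[Proof of Theorem~\ref{t:abs}]
The inequality $T(v,\theta)\ge\Ta(v)$ and (a) follow from Lemma~\ref{l:abs} and Theorem~\ref{t:main}. Write $L=L_{v,\theta}$.\medskip

(b) We may assume $t>0$ and $f\ne0$. Integrability implies $t\le\Ta(v)$, so $s=t/3$ satisfies $2s<\Ta(v)$. Let $k_s(x,y)=\E_x[1_{\{s<\tau\}}\e^{\Sc_s(v,\theta|\XX)}\delta_y(\XX_s)]$. The functions $f$, $\e^{-sL}f$ and $\e^{-2sL}f$ lie in $D(\e^{-sL})$. Applying (a) to each of them, we get
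\[
\e^{-tL}f(x)=\sum_{y_1}\sum_{y_2}\sum_{y_3}k_s(x,y_1)k_s(y_1,y_2)k_s(y_2,y_3)f(y_3)\,m(y_1)m(y_2)m(y_3).
\]
Since $|k_s|\le p_s$, the sum of the moduli of the terms is at most $\sum_yp_t(x,y)|f(y)|m(y)<\infty$. By the Markov property each term is the contribution of the event $\{\XX_s=y_1,\XX_{2s}=y_2,\XX_t=y_3\}$ to the expectation in \eqref{fki}. This proves (b).\medskip

(c) Fix $t>0$ with $2t<\Ta(v)$ and let $\chi(\lm)=\int_0^t\e^{-s\lm}\dd s$. Then $0<1/\chi(\lm)\le C(1+|\lm|)$ for some $C$. So, given $f\in D(L)$, we can define $g=(1/\chi)(L)f\in\ell^2(X,m)$. For $0\le s\le t$ put
\[
u_s(x)=\e^{-sL}g(x),\qquad w_s(x)=\sum_yp_s(x,y)|g(y)|m(y)<\infty.
\]
By (a), $u_s(x)$ is given by the expectation in \eqref{fki} for $g$, and $|u_s|\le w_s$. Since $\delta_x\in D(\e^{-tL})$, we may apply Fubini's theorem to the spectral integrals. Using $\lm\chi(\lm)=1-\e^{-t\lm}$, we obtain
\begin{equation}\label{e:fg}
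f(x)=\int_0^tu_s(x)\dd s,\qquad Lf(x)=g(x)-u_t(x).
\end{equation}
Fix $x$ and let $d=\deg_m(x)+v(x)$. Conditioning on the first jump gives
\[
w_t(x)=\e^{-td}|g(x)|+\int_0^t\e^{-(t-s)d}\sum_y\frac{b(x,y)}{m(x)}w_s(y)\dd s.
\]
Hence $\sum_yb(x,y)\int_0^tw_s(y)\dd s<\infty$. This shows that $f\in\ow F(X)$ and that the function
\[
a(s)=\sum_y\frac{b(x,y)}{m(x)}\e^{\ii\theta(x,y)}u_s(y)
\]
is integrable on $[0,t]$. The same conditioning now gives $u_s(x)=\e^{-sd}g(x)+\int_0^s\e^{-(s-s')d}a(s')\dd s'$ for $s\le t$. Thus $s\mapsto u_s(x)$ is absolutely continuous with derivative $-d\,u_s(x)+a(s)$. Integrating over $[0,t]$ and using \eqref{e:fg}, we find
\[
Lf(x)=d\,f(x)-\int_0^ta(s)\dd s=\ow L_{v,\theta}f(x).\qedhere
\]
\end{proof}

\subsection{Optimality}

The first example shows that the improper expectation cannot be avoided in Theorem~\ref{t:semi}, even for essentially self-adjoint operators. It also shows that Theorem~\ref{t:main} covers more than Theorems~\ref{t:semi} and~\ref{t:abs} together.

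\begin{example}\label{ex:star}
Let $X$ consist of a vertex $o$ and disjoint three-element sets $\Delta_1,\Delta_2,\dots$ Fix $\kappa\in\{0,1\}$. For $x,y\in\Delta_n$ put
\[
h(o,x)=h(x,o)=-2^{-n},\qquad h(x,y)=n^2-\kappa n1_{\{x=y\}},
\]
and let all other entries be zero. We claim that $T(v,\theta)=\infty$ and $\Ta(v)=0$, and that $v\in\A_\theta$ if and only if $\kappa=0$.

The matrix is a direct sum of finite blocks plus an operator of norm $1$. Hence it is essentially self-adjoint on $C_c(X)$, and \eqref{e:core} gives condition (i) of Corollary~\ref{c:char}. For any $U$, every non-zero vector supported in $U\cap\Delta_n$ whose coordinates sum to zero is an eigenvector of $L^{(U)}$ with eigenvalue $-\kappa n$. On the orthogonal complement of all these vectors, $L^{(U)}\ge-1$. This gives condition (ii) for all $t$, so $T(v,\theta)=\infty$. It also proves the claim about $\A_\theta$.

Now let $U=\{o\}\cup\Delta_n$. On the invariant subspace with orthonormal basis $e_o$ and $3^{-1/2}\sum_{x\in\Delta_n}e_x$, the operator $-L^{(U)}_{v,0}$ has the matrix
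\[
\begin{pmatrix}0&\sqrt3\,2^{-n}\\\sqrt3\,2^{-n}&n^2+\kappa n\end{pmatrix}.
\]
All terms in the Dyson expansion of its exponential with respect to the off-diagonal part are non-negative. The term of second order gives
\[
m(o)p_t(o,o)\ge3\cdot4^{-n}\int_0^t(t-s)\e^{sn^2}\dd s.
\]
This tends to infinity with $n$ for every $t>0$. So $\Ta(v)=0$ by Lemma~\ref{l:abs}.
\end{example}

The second example shows that Theorem~\ref{t:main} becomes false if one only assumes that the truncated expectations are bounded in $U$ and converge along one exhausting sequence.

\begin{example}\label{ex:twins}
Let $X=\{1,2,\dots\}\times\{+,-\}$. Put $h(x,y)=1+n^2$ if $\{x,y\}=\{(n,+),(n,-)\}$, and $h(x,y)=1$ in all other cases, including the diagonal. Let $f_n^\pm=(e_{(n,+)}\pm e_{(n,-)})/\sqrt2$. If $U$ contains both $(n,+)$ and $(n,-)$, then $f_n^-$ is an eigenvector of $L^{(U)}$ with eigenvalue $-n^2$. On the orthogonal complement of these eigenvectors, $L^{(U)}\ge0$. Hence $\as{\e^{-tL^{(U)}}e_x,e_x}\le\e^{tn^2}$ for $x=(n,\pm)$ and all $U$. So the truncated expectations are bounded in $U$ for all $t$, $x$ and $f\in C_c(X)$.

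Consider the exhausting sequence $X_N=(\{1,\dots,N\}\times\{+,-\})\cup\{(N+1,+)\}$. On the orthogonal complement of $f_1^-,\dots,f_N^-$, in the basis $e_{(N+1,+)},f_1^+,\dots,f_N^+$, the operator $L^{(X_N)}$ is the restriction to $\{0,\dots,N\}$ of the positive semi-definite matrix
\[
h'(j,k)=\gamma_j\gamma_k+j^21_{\{j=k\}},\qquad\gamma_0=1,\quad\gamma_j=\sqrt2\ \ (j\ge1).
\]
By Remark~\ref{r:matrix} and Proposition~\ref{p:semi}, applied to $h'$, the numbers $\as{\e^{-tL^{(X_N)}}f,g}$ converge as $N\to\infty$ for all $t>0$ and $f,g\in C_c(X)$.

Suppose that for small $t$ these limits were given by $\e^{-tH}$ for a self-adjoint operator $H$. By Lemma~\ref{l:laplace} the measures $\mu_f^{X_N}$ would converge weakly to the spectral measures of $H$. Then $R_{X_N}(\ii)f_1^+$ would converge to $(H-\ii)^{-1}f_1^+$ weakly and with convergence of the norms, hence in norm. However, the resolvent formula for a rank one perturbation gives
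\[
\big|\as{R_{X_N}(\ii)f_1^+,e_{(N+1,+)}}\big|=\Big|1+\sum_{j=0}^N\frac{\gamma_j^2}{j^2-\ii}\Big|^{-1}\ge\frac16
\]
for all $N$. As $e_{(N+1,+)}\to0$ weakly, this is a contradiction.
\end{example}

\section{Applications}\label{s:app}

\subsection{Self-adjoint realizations}

The existence results of \cite{GKS,Sch} require semi-boundedness, and Example~\ref{ex:rankone} shows that $\ow L_{v,\theta}$ need not have any self-adjoint restriction. By Theorem~\ref{t:abs}~(c), one finite value $p_t(x,y)$ with $t>0$ guarantees such a restriction for every $\theta$. On locally finite graphs, conditional convergence is enough.

\begin{coro}
Suppose $\ow L_{v,\theta}[C_c(X)]\subseteq\ell^2(X,m)$, which holds if the graph is locally finite. If $T(v,\theta)>0$, then $L_{v,\theta}$ is a self-adjoint extension of $\ow L_{v,\theta}|_{C_c(X)}$. In particular, the latter operator has equal deficiency indices.
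\end{coro}

\begin{proof}
By \eqref{e:core} and Theorem~\ref{t:conv}~(a), $(L_{v,\theta}-\ii)^{-1}(\ow L_{v,\theta}-\ii)f=f$ for all $f\in C_c(X)$.
\end{proof}

\subsection{Kato's inequality}

The semigroup domination proved in \cite{GKS} for the class $\A_0$ persists for unbounded semigroups.

\begin{coro}
Let $v_1\ge v_2$ and $\Ta(v_2)>0$. Then $\Ta(v_1)\ge\Ta(v_2)$ and
\[
|\e^{-tL_{v_1,\theta}}f(x)|\le\e^{-tL_{v_2,0}}|f|(x),\qquad x\in X,
\]
for $f\in C_c(X)$ and $t<\Ta(v_2)$, as well as for $f\in\ell^2(X,m)$ and $2t<\Ta(v_2)$.
\end{coro}

\begin{proof}
Use $|\e^{\Sc_t(v_1,\theta|\XX)}|\le\e^{\Sc_t(v_2,0|\XX)}$ and Theorem~\ref{t:abs}~(a).
\end{proof}

\subsection{Graphs of bounded geometry}

Finally, we estimate $\Ta$ on graphs such as $\mathbb Z^d$. The path counting is standard. For independent random potentials on $\mathbb Z^d$, the finiteness of the Feynman-Kac expectation was studied by G\"artner and Molchanov \cite{GM}. Fix $o\in X$, let $|x|$ be the combinatorial distance from $x$ to $o$, and let $v_\pm=\max\{\pm v,0\}$.

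\begin{prop}
Suppose that $\deg_m\le D$ and that $b(x,y)/m(x)\ge\beta>0$ on all edges. Let
\[
c=\limsup_{|x|\to\infty}\frac{v_-(x)}{|x|\log|x|}\in[0,\infty].
\]
Then $\Ta(v)\ge2/c$, with equality if $v$ is bounded above.
\end{prop}

\begin{proof}
The assumptions imply that the graph is locally finite. We realize $\XX$ by a Poisson clock of rate $D$. At each ring the chain moves from $x$ to $y$ with probability $b(x,y)/(Dm(x))$, and otherwise stays at $x$.

Let $c'>c$. Then $v_-(x)\le C+c'|x|\log(1+|x|)$ for some $C$. A path from $o$ to $o$ with $N$ rings stays within distance $N/2$ of $o$. Hence
\[
m(o)p_t(o,o)\le\sum_{N\ge0}\frac{(Dt)^N}{N!}\exp\Big(tC+\frac{tc'N}2\log(1+N)\Big),
\]
which is finite if $tc'<2$. This proves the inequality.

Now let $v$ be bounded above, $0<c'<c$ and $tc'>2$. Choose $\eps>0$ with $(t-2\eps)c'>2$. There are vertices $x$ with arbitrarily large $n=|x|$ and $v(x)\le-c'n\log n$. Consider the paths which follow a fixed geodesic from $o$ to $x$ during $[0,\eps]$, rest at $x$, and follow the geodesic back during $[t-\eps,t]$. They contribute at least
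\[
\e^{-Dt}\Big(\frac{(\beta\eps)^n}{n!}\Big)^2\exp\big((t-2\eps)c'n\log n-2\eps\sup v_+\big)
\]
to $m(o)p_t(o,o)$. This is unbounded in $n$, so $\Ta(v)\le t$ by Lemma~\ref{l:abs}.
\end{proof}

On such graphs $\A_0$ consists of the potentials that are bounded below. In contrast, \eqref{fki} holds with the ordinary expectation for all $t\ge0$ and all $f\in\ell^2(X,m)$ as soon as $v_-(x)=o(|x|\log|x|)$. This includes constant electric fields on $\mathbb Z^d$ together with arbitrary magnetic fields.

\appendix

\section{Laplace transforms}

Parts (a) and (b) below are standard uniform integrability arguments, compare \cite[Theorem~3.1]{Si00}.

\begin{lemma}\label{l:laplace}
Let $T>0$. Let $\mu_n$ be compactly supported finite measures on $\R$, all with the same mass and the same first moment, such that $\sup_n\int\e^{-t\lm}\dd\mu_n<\infty$ for all $0<t<T$.
\begin{itemize}
\item[(a)] If $\mu_n\to\mu$ weakly, then $\int\psi\dd\mu_n\to\int\psi\dd\mu$ for each continuous $\psi$ which satisfies $|\psi(\lm)|\le C(1+\e^{-t\lm})$ for some $C$ and some $0<t<T$.
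\item[(b)] If $\int\e^{-t\lm}\dd\mu_n$ converges for all $0<t<T$, then $\mu_n$ converges weakly to a measure whose Laplace transform on $(0,T)$ is this limit.
\item[(c)] A finite measure on $\R$ is determined by its Laplace transform on any interval $(0,t_0)$ on which the transform is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t<t'<T$ the integrals $\int|\psi|^{t'/t}\dd\mu_n$ are bounded, so $\psi$ is uniformly integrable.

(c) The transform is holomorphic on the strip $0<\operatorname{Re}\zeta<t_0$ and continuous up to the imaginary axis. Hence it determines the Fourier transform.

(b) Since $|\lm|\le\lm+2\e^{-t\lm}/t$, the first absolute moments are bounded, and the sequence is tight. By (a) and (c) it has only one weak accumulation point, and this measure has the stated transform.
\end{proof}

\section{A completeness lemma}

The following is an elementary case of the classical completeness theorem of Szeg\H o and Krein.

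\begin{lemma}\label{l:dense}
Let $\mu$ be a finite measure on $\R$ with $\int\e^{-t\lm}\dd\mu<\infty$ for some $t>0$. Then the functions $(\lm-\ii)^{-n}$, $n\ge1$, span a dense subspace of $L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $\psi\in L^2(\mu)$ be orthogonal to these functions, and put $\nu=\ov\psi\mu$. By the Cauchy-Schwarz inequality, $J(\zeta)=\int\e^{-\zeta\lm}\dd\nu$ is holomorphic for $0<\operatorname{Re}\zeta<t/2$ and continuous up to the imaginary axis. The function
\[
z\longmapsto\int\frac{\mathrm{d}\nu(\lm)}{\lm-z}=\ii\int_0^\infty\e^{\ii sz}J(\ii s)\dd s,\qquad\operatorname{Im}z>0,
\]
vanishes at $z=\ii$ together with all its derivatives, so it is identically zero. By uniqueness of the Laplace transform, $J(\ii s)=0$ for $s\ge0$. The Schwarz reflection principle gives $J\equiv0$. Hence the Fourier transform of $\nu$ vanishes, and $\psi=0$.
\end{proof}

\end{document}
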